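\documentclass[preprint]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\FF}{\mathfrak F}
\newcommand{\Al}{\mathfrak A}
\newcommand{\BB}{\mathfrak B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}
\title{Exact Local Reduction of Lattice Dirac-K\"ahler Fermions and their Flavour Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free Dirac-K\"ahler operator on a single hypercubic lattice can be reduced exactly to one Dirac fermion, with exact chirality, by exponentially local projectors. We give a closed formula which represents the whole even part of the flavour Clifford algebra by local operators commuting with $d-\delta$, in every dimension. We then determine all unitary flavour groups that can be realised locally. In four dimensions they are precisely the reducible subgroups of $U(4)$. Thus $U(2)\times U(2)$ and $U(3)\times U(1)$ occur, while $SU(4)$ does not, even if translation invariance is given up. For $N_f$ staggered fermions in $3+1$ dimensions we obtain an exact $Sp(2N_f)$, which enlarges the known $U(2N_f)$ and is maximal among connected groups. No finite-range chiral reduction to one flavour exists. In admissible gauge fields the reduced fermion has the index of the overlap operator.
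\end{abstract}
\maketitle

\section{Introduction}

A lattice regularisation of massless quarks should be local, should describe the intended number of species, and should keep chiral symmetry. The theorem of Nielsen and Ninomiya (NN) \cite{NN,Friedan} says that these demands conflict when chirality acts site by site. Ginsparg-Wilson fermions avoid the conflict by letting it act through an exponentially local operator \cite{GW,Neuberger,Luscher}.

The Dirac-K\"ahler (DK) equation \cite{Kahler} suggests a geometric route. Its lattice version, which is the free staggered fermion \cite{Susskind,BJ,Rabin}, has a single zero in the Brillouin zone. That zero carries four flavours in four dimensions. In the continuum one of them is selected by right Clifford multiplication with a constant projector. Becher and Joos \cite{BJ} found that on the lattice the group generating these projectors closes only up to translations. Removing the translations requires half-lattice shifts, which are not local.

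De Beauc\'e and Sen \cite{dBS} proposed to close the group by using the Whitney wedge product, and to obtain chirality from a Hodge star between the lattice and its dual. Watterson \cite{Watterson} observed that this gives the Clifford relations only approximately. He obtained simultaneous flavour and chiral projections by using eight complexes. Flavoured mass terms \cite{Adams,Hoelbling} reduce the number of light species, but they change the free operator.

The same question has returned in the study of exact symmetries. The continuum flavour charges of staggered fermions descend from conserved lattice charges, which generate infinite-dimensional Onsager algebras \cite{CPS,Pace,OY,KT}. Two recent papers extract compact groups with exponentially local generators. Su \cite{Su} constructs a compact charge with non-zero Chern number in two space dimensions, and a $U(2)$ for two Majorana fields. Kourkoulou and Tong \cite{KT} ask for the maximal compact subalgebra in three space dimensions, and obtain $U(2N_f)$ for $N_f$ staggered fields. For $N_f=1$ the part of their group which preserves fermion number is $U(1)\times U(1)$. Their realisations of the full vector $SU(2)$ are either non-local or fail to close.

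We keep the free operator $d-\delta$ unchanged, work on one complex, and ask which flavour transformations can be made exact and local. The answers are as follows.
\begin{itemize}
\item Every flavour transformation preserving the parity of the form degree can be, by an explicit formula (Theorem \ref{th:main}). In particular:
\begin{itemize}
\item the reduction group closes, and the field splits exactly into single Dirac fermions with exact chirality;
\item in $3+1$ dimensions the vector $SU(2)$ is exact, and it lies in an exact $Sp(2N_f)$.
\end{itemize}
\item For a general flavour group there is a necessary and sufficient condition, in every dimension and for any number of DK fields (Theorem \ref{th:class}). It excludes $SU(4)$ for one field in four dimensions.
\item The exponential tails cannot be removed (Theorem \ref{th:finite}). Thus the reduction sought in \cite{dBS} exists, but not with the finite-range operators proposed there.
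\end{itemize}

Section II fixes the continuum algebra and Section III constructs the lattice reduction. Section IV contains the classification. Gauge fields are discussed in Section V and operators of finite range in Section VI.

\section{The Dirac-K\"ahler Equation and its Flavours}

Let $\Lambda$ be the complex exterior algebra of $\R^n$. Write $c_\mu^\dagger$ for wedging with $dx^\mu$ and $c_\mu$ for its adjoint. The $2n$ matrices
\[
\Gamma_\mu=c_\mu^\dagger+c_\mu,\qquad \Gamma'_\mu=i(c_\mu^\dagger-c_\mu)
\]
are Hermitian, anticommute, and square to one. The matrix $\Gamma_\mu$ is left Clifford multiplication by $dx^\mu$, and $d-\delta=\sum_\mu\Gamma_\mu\partial_\mu$. Let $\varepsilon=\pm1$ on forms of even and odd degree, and put $\Pi_\pm=(1\pm\varepsilon)/2$.

The \emph{flavour algebra} $\FF$ is the commutant of the $\Gamma_\mu$. It is the Clifford algebra generated by the right multiplications $\xi_\mu=(c_\mu^\dagger-c_\mu)\varepsilon$. Its even part $\FF^0$ consists of the elements commuting with $\varepsilon$. We allow $k$ copies of the field, in which case $\Lambda$ stands for $\Lambda\otimes\C^k$ and $\FF$ for $\FF\otimes M_k(\C)$.

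Put $N=2^{\lfloor n/2\rfloor}$, and let $\gamma_\mu$ be Dirac matrices on $S=\C^N$. Then $\Lambda=S\otimes F$ with $F=F_+\oplus F_-$, and there are two cases.
\begin{itemize}
\item For even $n$, $\dim F_\pm=kN/2$ and $\Gamma_\mu=\gamma_\mu\otimes1$. Here $\varepsilon=\gamma_5\otimes\xi_5$, with $\gamma_5=\pm1$ on the half-spinors $S_\pm$ and $\xi_5=\pm1$ on $F_\pm$. The algebras are $\FF=\End F$ and $\FF^0=\End F_+\oplus\End F_-$.
\item For odd $n$, $\dim F_\pm=kN$ and $\Gamma_\mu=\pm\gamma_\mu$ on $S\otimes F_\pm$. Here $\FF=\End F_+\oplus\End F_-$. The operator $\varepsilon$ exchanges $F_+$ and $F_-$, and $\FF^0$ is the diagonal subalgebra under this identification.
\end{itemize}
The case $n=4$ is the Euclidean theory. For $n=3$, $-i(d-\delta)$ is a Hamiltonian, and $F_\pm$ label its right- and left-handed Weyl fermions.

For even $n$ and $k=1$, choose orthonormal bases of $F_+$ and $F_-$. Let $P_1,\dots,P_N\in\FF^0$ be the corresponding projectors. On the range of $P_b$ the DK equation is the Dirac equation, and $\varepsilon=\pm\gamma_5$. In four dimensions one may take
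\[
P_b=\tfrac14(1\pm i\xi_1\xi_2)(1\pm\xi_5).
\]
These are the projectors of \cite{BJ,dBS}. The \emph{reduction group} is generated by $i\xi_1\xi_2$ and $\xi_5$, and so lies in $\FF^0$.

\section{Exact Reduction on the Lattice}

Cochains on the cubic complex form the space $\ell^2(\Z^n)\otimes\Lambda$, each cell being labelled by its base point. Set $z_\mu=e^{ip_\mu}$ and $b_\mu=1-\cos p_\mu$. The coboundary has symbol $d=\sum_\mu(z_\mu-1)c_\mu^\dagger$, and $\delta=d^\dagger$. We write $D=d-\delta=iH$, so that
\begin{equation}
H=\sum_\mu\bigl(\sin p_\mu\,\Gamma_\mu+b_\mu\Gamma'_\mu\bigr),\qquad
H^2=\Delta:=2\sum_\mu b_\mu .
\label{eq:H}
\end{equation}
The scalar $\Delta$ vanishes only at $p=0$, where $H=\Gamma\cdot p+O(|p|^2)$. The terms $b_\mu\Gamma'_\mu$ break the flavour symmetry. If a continuous symbol $X$ commutes with $H$, then $X(0)\in\FF$. To see this, divide $[X,H]=0$ by $|p|$ and let $p\to0$ along rays.

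An operator is \emph{local} if its kernel is bounded by $Ce^{-\kappa|x-y|}$ for some $\kappa>0$. For a translation-invariant operator this means that the symbol is real analytic. Local operators belong to the $C^*$-algebra $\BB$ of norm limits of bounded finite-range operators.

Let $E_\lambda$ be the projector onto momenta with $\Delta\le\lambda^2$. A \emph{lift} of a unital $*$-subalgebra $\Al\subset\FF$ is a unital $*$-homomorphism $\sigma:\Al\to\BB$ such that
\begin{equation}
[\sigma(a),D]=0,\qquad \lim_{\lambda\to0}\|(\sigma(a)-a)E_\lambda\|=0\qquad(a\in\Al).
\label{eq:lift}
\end{equation}
For a translation-invariant lift the second condition reads $\sigma(a)(0)=a$.

The construction has two steps. First we replace the half-shift $e^{ip_\mu/2}$ by a periodic function, chosen so that the remaining flavour breaking is divisible by $\Delta$. Then we correct the generators on odd forms only, much as the chiral generator of \cite{Luscher} may be corrected on $\psi$ and not on $\bar\psi$. Define
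\begin{equation}
A_\mu=1+z_\mu+\Delta=3-z_\mu^{-1}+2\sum_{\nu\ne\mu}b_\nu,\qquad
\zeta_\mu=\frac{A_\mu}{|A_\mu|},
\label{eq:A}
\end{equation}
and
\[
Z=\prod_\mu\zeta_\mu^{\,c_\mu^\dagger c_\mu},\qquad
Y=\sum_\mu\frac{b_\mu}{|A_\mu|}\Gamma'_\mu,\qquad \tilde H=Z^\dagger HZ .
\]
Since $\operatorname{Re}A_\mu\ge2$, these symbols are analytic and $Z$ is unitary.

\begin{theorem}\label{th:main}
For every $n$ and $k$, the formula
\begin{equation}
\rho(a)=Z\bigl(a+[Y,a]\,\tilde H\,\Pi_-\bigr)Z^\dagger
\label{eq:rho}
\end{equation}
defines a translation-invariant lift of $\FF^0$ which commutes with $\varepsilon$. For every $\kappa<\ln3$ its kernel satisfies
\[
\|\rho(a)(x,y)\|\le C_\kappa\|a\|\,e^{-\kappa|x-y|_\infty}.
\]
If $a$ is a real matrix, then $\rho(a)$ has a real kernel.
\end{theorem}

\begin{proof}
We have $Z^\dagger c_\mu^\dagger Z=\bar\zeta_\mu c_\mu^\dagger$ and
\[
(z_\mu-1)\bar A_\mu=i(2+\Delta)\sin p_\mu-\Delta\, b_\mu .
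\]
It follows that
\begin{equation}
\tilde H=\sum_\mu\frac{(2+\Delta)\sin p_\mu}{|A_\mu|}\,\Gamma_\mu+\Delta\,Y .
\label{eq:Ht}
\end{equation}
Hence $[\tilde H,a]=\Delta[Y,a]$ for every $a\in\FF$. For $p\ne0$ we have $\tilde H^{-1}=\tilde H/\Delta$, so that
\begin{equation}
a':=\tilde Ha\tilde H^{-1}=a+[Y,a]\tilde H .
\label{eq:aprime}
\end{equation}
The right side is analytic on the whole torus and equals $a$ at $p=0$. The map $a\mapsto a'$ is a unital $*$-homomorphism, because $\tilde H/\sqrt\Delta$ is unitary. Since $\tilde H^2$ is scalar, we have both $\tilde Ha=a'\tilde H$ and $\tilde Ha'=a\tilde H$.

If $a\in\FF^0$, then $a$ and $a'$ commute with $\varepsilon$. Therefore $a\mapsto a\Pi_++a'\Pi_-$ is a unital $*$-homomorphism. As $\tilde H$ exchanges even and odd forms,
\[
\tilde H(a\Pi_++a'\Pi_-)=(a'\Pi_-+a\Pi_+)\tilde H .
\]
Conjugation by $Z$ gives \eqref{eq:rho} and $[\rho(a),H]=0$. Also $\rho(a)(0)=a$, because $Z(0)=1$.

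For the decay, continue $\bar A_\mu$ analytically as $3-z_\mu+2\sum_{\nu\ne\mu}b_\nu$. The entries of $\rho(a)$ are polynomials in $z_\mu^{\pm1}$, $A_\mu^{\pm1/2}$ and $\bar A_\mu^{\pm1/2}$. Give one momentum $p_j$ an imaginary part $t$ with $|t|<\ln3$, and keep the others real. If $j=\mu$, the real parts of $A_\mu$ and $\bar A_\mu$ are at least $3-e^{|t|}>0$. If $j\neq\mu$, they are at least $4-2\cosh t>2/3$. The square roots are therefore holomorphic in this strip. Shifting the contour in the direction $j$ for which $|x_j-y_j|$ is largest gives the bound.

Finally, $Z$, $iY$ and $i\tilde H$ have real kernels, which proves the last assertion.
\end{proof}

Let $Z_0$ be the non-local operator obtained from $Z$ by putting $e^{ip_\mu/2}$ in place of $\zeta_\mu$. Since $\zeta_\mu=e^{ip_\mu/2}+O(|p|^3)$ and $[Y,a]\tilde H=O(|p|^3)$, we have $\rho(a)=Z_0aZ_0^\dagger+O(|p|^3)$. The local generators thus agree with the half-shifted ones through second order in the lattice spacing.

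For even $n$ the operator
\begin{equation}
\hat\gamma_5=\varepsilon\,\rho(\xi_5)
\label{eq:g5}
\end{equation}
is a local Hermitian involution which anticommutes with $D$ and equals $\gamma_5\otimes1$ at $p=0$. It plays the role given to the Hodge star in \cite{Rabin,dBS}, without a dual complex.

To identify the fermions selected by a continuous idempotent $P(p)$, we use the frame
\begin{equation}
V(p)=P(p)P(0)+(1-P(p))(1-P(0)).
\label{eq:V}
\end{equation}
It satisfies $V(0)=1$, and $V^{-1}P(p)V=P(0)$ near $p=0$.

\begin{corollary}\label{cor:red}
Let $n$ be even and $k=1$. The operators $\hat P_b=\rho(P_b)$ are local, mutually orthogonal projectors which sum to one and commute with $D$ and $\varepsilon$. On the range of $\hat P_b(p)$, which has dimension $N$:
\begin{itemize}
\item $D$ has eigenvalues $\pm i\sqrt\Delta$, each $N/2$ times, and so is singular only at $p=0$;
\item $D$ anticommutes with $\varepsilon$;
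\item in an analytic frame near $p=0$, $D=i\gamma\cdot p+O(|p|^2)$ and $\varepsilon=\pm\gamma_5$.
\end{itemize}
On a finite torus, for every mass $m\ge0$,
\begin{equation}
\det\bigl[(D+m)\hat P_b+1-\hat P_b\bigr]=\det(D+m)^{1/N}.
\label{eq:root}
\end{equation}
\end{corollary}

\begin{proof}
The first two items follow from Theorem \ref{th:main}, $H^2=\Delta$ and $\{H,\varepsilon\}=0$. The third follows from \eqref{eq:V}, since $V$ is analytic and commutes with $\varepsilon$. Both sides of \eqref{eq:root} equal $\prod_p(m^2+\Delta)^{N/2}$.
\end{proof}

Local roots of the free staggered determinant have been obtained before: with range of order $m^{-1/2}$ in lattice units \cite{AdamsRoot}, numerically \cite{MP}, and by blocking \cite{Shamir}. The operator in \eqref{eq:root} acts on the full cochain space. It is a restriction of $D+m$ completed by the identity, and its range does not depend on $m$.

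Corollary \ref{cor:red} is compatible with NN because the reduced fields form a non-trivial bundle. The following lemma is the $K$-theory form of the chirality formula of Jahn and Pawlowski \cite{JP}. For even $n$, let $\beta\in K^0(T^n)$ be the class supported near $p=0$ and defined by $\gamma\cdot p:S_+\to S_-$. It is the pull-back of the Bott generator of $S^n$ under a map of degree one \cite{ABS}. Hence $\int\operatorname{ch}\beta=\pm1$, and $\beta$ has infinite order.

\begin{lemma}\label{lem:chern}
Let $n$ be even, and let $P(p)$ be a continuous idempotent commuting with $H$ and $\varepsilon$. Then
\[
[P\Pi_+]-[P\Pi_-]=\nu(P)\,\beta,\qquad \nu(P)=\Tr_F\bigl(\xi_5P(0)\bigr).
\]
\end{lemma}

\begin{proof}
For $p\neq0$, $H$ is an isomorphism from the range of $P\Pi_+$ to that of $P\Pi_-$. Their difference is therefore the class defined by $H$ on a small ball about the origin. In the frame \eqref{eq:V}, $H=\Gamma\cdot p+o(|p|)$ on $S\otimes P(0)F$. On a small sphere this is homotopic to $\Gamma\cdot p$ through isomorphisms. The even forms are $(S_+\otimes F_+)\oplus(S_-\otimes F_-)$. So each flavour in $F_+$ contributes $\beta$, and each flavour in $F_-$ contributes $-\beta$.
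\end{proof}

By \eqref{eq:rho}, $\hat P_b\Pi_+=ZP_b\Pi_+Z^\dagger$ defines a trivial bundle. The odd forms of a reduced fermion therefore carry one unit of top Chern character.

\section{Which Flavour Symmetries Survive on the Lattice}

We now drop the requirement of commuting with $\varepsilon$.

\begin{theorem}\label{th:class}
Let $\Al\cong\bigoplus_iM_{r_i}(\C)$ be a unital $*$-subalgebra of $\FF$.
\begin{itemize}
\item[(a)] For even $n$, $\Al$ has a lift if and only if $\gcd_i r_i$ divides $kN/2$.
\item[(b)] For odd $n$, $\Al$ has a lift if and only if $F_+$ and $F_-$ are equivalent representations of $\Al$.
\end{itemize}
If a lift exists, there is a local, translation-invariant one. In case (a) it can be chosen to commute with $\hat\gamma_5$.
\end{theorem}

Necessity in (b) is a form of the known restriction on quantised chiral charges \cite{Friedan,FX,GT}. We include a short proof, since our lifts need not be translation invariant.

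\subsection{The obstruction}

We use the following index homomorphisms \cite{PLB,PSB}. The phase of $\sum_\mu\gamma_\mu\otimes(x_\mu-\frac12)$ has compact commutators with bounded finite-range operators, and hence with all of $\BB$. It defines
\[
\ind:K_0(\BB)\to\Z\quad(n\text{ even}),\qquad \ind:K_1(\BB)\to\Z\quad(n\text{ odd}).
\]
On translation-invariant elements, the index theorem for the Dirac operator of the Brillouin torus identifies $\ind$, up to sign, with the integral of the Chern character. For even $n$, $\ind$ therefore vanishes on trivial bundles, and $\ind\beta=\pm1$.

For odd $n$, let $\phi$ be continuous and real, with $\phi(t)=0$ for $t\le-1$ and $\phi(t)=1$ for $t\ge1$. For $0<\lambda\le1$ the unitary $\exp(2\pi i\phi(\gamma\cdot p/\lambda))$ is the Bott generator supported in $|p|\le\lambda$, and has index $\pm1$. Replacing $\gamma$ by $-\gamma$ reverses the sign.

\begin{proof}[Necessity in (a)]
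Let $Q_0=(1+\hat\gamma_5)/2$, and let $P_\pm$ project onto $F_\pm$. Then $Q_0=\rho(P_+)\Pi_++\rho(P_-)\Pi_-$. The bundles $\rho(P_\pm)\Pi_+$ are trivial, so Lemma \ref{lem:chern} applied to $\rho(P_-)$ gives
\begin{equation}
[Q_0]=\tfrac12kN^2+\tfrac12kN\,\beta .
\label{eq:Q0}
\end{equation}

Write $h=H/\sqrt\Delta$. Choose a continuous angle $\theta$, a function of $\Delta$, which vanishes near $p=0$ and equals $\pi/2$ for $\Delta\ge\lambda^2$. Since $h$ and $\hat\gamma_5$ are anticommuting involutions,
\[
Q=\tfrac12\bigl(1+\hat\gamma_5\cos\theta+h\sin\theta\bigr)
\]
is a continuous projector. Replacing $\theta$ by $t\theta$, $0\le t\le1$, joins it to $Q_0$. Thus $\ind Q=\pm kN/2$.

Let $\sigma$ be a lift of $\Al$. It commutes with all functions of $H$, so
\[
[\sigma(a),Q]=\tfrac12\cos\theta\;[\sigma(a),\hat\gamma_5]\,E_\lambda .
\]
As $\lambda\to0$, both $(\sigma(a)-a)E_\lambda$ and $(\hat\gamma_5-\gamma_5\otimes1)E_\lambda$ tend to zero in norm. All four operators commute with $E_\lambda$, and $[a,\gamma_5\otimes1]=0$. The commutator therefore tends to zero, uniformly on the unit ball of $\Al$.

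Average $\sigma(u)Q\sigma(u)^\dagger$ over the unitary group of $\Al$. For small $\lambda$ the result is within $1/4$ of $Q$. Its spectral projector $Q'\in\BB$ for $(\frac12,\infty)$ commutes with $\sigma(\Al)$ and satisfies $\|Q'-Q\|<1$. Hence $\ind Q'=\ind Q$.

Let $e^i_{jl}$ be matrix units of $\Al$. The projector $Q'$ is the orthogonal sum of the $Q'\sigma(e^i_{jj})$. For fixed $i$ these are equivalent in $\BB$, through the partial isometries $Q'\sigma(e^i_{jl})$. Consequently
\[
\pm\,kN/2=\sum_ir_i\,\ind\bigl(Q'\sigma(e^i_{11})\bigr),
\]
which is divisible by $\gcd_i r_i$.
\end{proof}

\begin{proof}[Necessity in (b)]
Let $e$ be a minimal central projector of $\Al$, and put $f(t)=e^{2\pi i\phi(t)}-1$. The unitary
\[
u=\exp\bigl(2\pi i\,\phi(H/\lambda)\sigma(e)\bigr)=1+f(H/\lambda)\sigma(e)
\]
is the exponential of an anti-Hermitian element of $\BB$, so $\ind u=0$. The function $f$ is supported in $[-1,1]$. By \eqref{eq:lift} and $H=\Gamma\cdot p+O(|p|^2)$, the distance from $u$ to the unitary $1+f(\Gamma\cdot p/\lambda)e$ tends to zero with $\lambda$. The latter has index $\pm(\dim eF_+-\dim eF_-)$. Every irreducible representation of $\Al$ therefore has the same multiplicity in $F_+$ and $F_-$.
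\end{proof}

\subsection{Construction of the lifts}

For any $a\in\FF$, define $\hat a=\frac12Z(a+a')Z^\dagger$, with $a'$ as in \eqref{eq:aprime}. This symbol is analytic, commutes with $H$, and equals $a$ at $p=0$. It is Hermitian if $a$ is.

\begin{proof}[Sufficiency in (b)]
By hypothesis there is a unitary $v\in\FF$ with $v^\dagger\Al v\subset\FF^0$. Write $v=e^{is}$ with $s\in\FF$ Hermitian. Then $a\mapsto e^{i\hat s}\rho(v^\dagger av)e^{-i\hat s}$ is an analytic lift.
\end{proof}

For (a) we need the standard stability of matrix units \cite{Glimm}, in a form that keeps track of locality.

\begin{lemma}\label{lem:stable}
Let $L$ be a unital, adjoint-preserving linear map from $\Al$ to a $C^*$-algebra. Suppose that $\|L\|\le C_0$ and $\|L(ab)-L(a)L(b)\|\le\eta\|a\|\|b\|$. If $\eta$ is small enough in terms of $\Al$ and $C_0$, there is a unital $*$-homomorphism $\sigma$ with $\|\sigma-L\|=O(\eta)$. It is obtained from $L$ by algebraic operations and holomorphic functional calculus, and this procedure returns $L$ when $L$ is multiplicative.
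\end{lemma}

\begin{proof}
Let $s=\sum_{i,j}s_{ij}e^i_{jj}$, with distinct integers $s_{ij}$. Since $\prod_{i,j}(L(s)-s_{ij})=O(\eta)$, the spectrum of $L(s)$ lies within $O(\eta)$ of these integers. The Riesz projectors $q^i_j$ around them are orthogonal and sum to one. Lagrange interpolation gives $q^i_j=L(e^i_{jj})+O(\eta)$. Put
\[
t^i_j=q^i_jL(e^i_{j1})q^i_1,\qquad
v^i_j=t^i_j\bigl(t^{i\dagger}_jt^i_j+1-q^i_1\bigr)^{-1/2}.
\]
Then $v^{i\dagger}_jv^i_j=q^i_1$. The projector $v^i_jv^{i\dagger}_j$ lies under $q^i_j$ and within $O(\eta)$ of it, so the two are equal. Now set $\sigma(e^i_{jl})=v^i_jv^{i\dagger}_l$.
\end{proof}

\begin{proof}[Sufficiency in (a)]
We first construct a continuous lift. Write $F=\bigoplus_i\C^{r_i}\otimes\C^{m_i}$ as an $\Al$-module, and choose integers $l_i$ with $\sum_ir_il_i=kN/2$.

The half-spinor bundle of $S^n$ has rank $N/2$, and its reduced class is a Bott generator. Pull it back by a map $T^n\to S^n$ of degree $\pm l_i$, and add a trivial bundle. This gives a bundle $B_i$ of rank $m_iN/2$ and reduced class $l_i\beta$. By \eqref{eq:Q0}, the bundle $\bigoplus_i\C^{r_i}\otimes B_i$ has the same rank and the same class as the range of $Q_0$. Stably isomorphic complex bundles of rank at least $n/2$ over an $n$-dimensional complex are isomorphic \cite{Husemoller}. Our rank is $k2^{n-1}$, so the two bundles are unitarily isomorphic.

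We obtain a continuous family of representations $\tau_p$ of $\Al$ on the range of $Q_0(p)$. At $p=0$ that range is $S_+\otimes F$, and $\tau_0$ has the same multiplicities $m_iN/2$ as the standard action. The two are therefore conjugate by a unitary. Since the unitary group is connected, we can modify $\tau_p$ in a small ball so that $\tau_0$ is the standard action. For $p\ne0$ put
\[
\sigma_0(a)=\tau_p(a)Q_0+h\,\tau_p(a)Q_0\,h .
\]
As $h$ exchanges the ranges of $Q_0$ and $1-Q_0$, this is a unital representation commuting with $H$ and $\hat\gamma_5$. Moreover $h=\Gamma\cdot p/|p|+O(|p|)$, and $a$ commutes with $\Gamma\cdot p$. Hence $\sigma_0(a)\to a$ as $p\to0$, and $\sigma_0$ is a continuous lift.

It remains to make the lift analytic. Let $X$ be a continuous symbol commuting with $H$ and $\hat\gamma_5$, and let $a=X(0)$. The symbol $X-\hat a$ vanishes at the origin. It is thus uniformly close to $X_1=\chi\,(X-\hat a)$, for a scalar cut-off $\chi$ which vanishes near $p=0$. Since $X_1$ commutes with $H$,
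\[
X_1=\Delta X_2+HX_2H,\qquad X_2=X_1/2\Delta ,
\]
where $X_2$ is continuous. Approximate $X_2$ by a trigonometric polynomial $X_3$. For every choice of $X_3$, the symbol
\[
X_4=\hat a+\Delta X_3+HX_3H
\]
is analytic, commutes with $H$, and equals $a$ at the origin. The average $\frac12(X_4+\hat\gamma_5X_4\hat\gamma_5)$ keeps these properties and also commutes with $\hat\gamma_5$. It can be made arbitrarily close to $X$.

Apply this to $\sigma_0$ on a Hermitian basis of $\Al$ containing $1$, taking Hermitian parts and keeping $1$ fixed. We get a map $L$ as in Lemma \ref{lem:stable}, with arbitrarily small $\eta$ and $L(a)(0)=a$. The operations in that lemma preserve analyticity and commutation with $H$ and $\hat\gamma_5$. They do not change the value at $p=0$, where $L$ is multiplicative. The resulting $\sigma$ is the required lift.
\end{proof}

\subsection{Consequences for flavour groups}

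Let $G$ be a compact group of unitaries in $\FF$. We say that $G$ is \emph{realised} if it has a strongly continuous unitary representation $R$ by local operators, with constants independent of $g\in G$, such that each $R(g)$ satisfies \eqref{eq:lift}.

This holds exactly when the algebra $\Al$ spanned by $G$ has a lift. One direction is immediate from the last part of Theorem \ref{th:class}. For the other, let $X$ be the isotypic projector of $R$ for an irreducible representation which does not occur in $F$. It is an integral of $R(g)$ against a character, so it is local and commutes with $E_\lambda$. Dominated convergence gives $\|XE_\lambda\|\to0$. As $XE_\lambda$ is a projector, it vanishes for small $\lambda$. Each column of $X$ then has an analytic Fourier transform which vanishes on a ball, so $X=0$. Thus $R$ contains only representations occurring in $F$. It factors through $\Al$ and defines a lift.

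\begin{corollary}\label{cor:even}
For one DK field in even dimension, a compact group $G\subset U(N)$ is realised if and only if it acts reducibly on flavour space.
\end{corollary}

\begin{proof}
The number $\gcd_i r_i$ divides $N=\sum_ir_im_i$, which is a power of two. It therefore divides $N/2$ unless it equals $N$. The latter happens exactly when $\Al=M_N(\C)$, that is, when $G$ is irreducible.
\end{proof}

In four dimensions $U(2)\times U(2)$ is realised by \eqref{eq:rho}, and $U(3)\times U(1)$ by Theorem \ref{th:class}. The group $SU(4)$ is not realised, and neither is the finite group generated by the $\xi_\mu$. So the translations in the shift algebra of \cite{BJ} cannot all be removed by any local redefinition, although they can be removed from its even part. The obstruction has order two: the $SU(4)$ acting diagonally on two DK fields is realised.

These statements concern complex-linear transformations, which preserve fermion number. Transformations mixing particles and holes are obtained by splitting each complex field into two real ones. For $n=3$, $N_f$ staggered fields become $k=2N_f$ Majorana copies of the real antisymmetric operator $D$. Their symmetries are the real orthogonal operators commuting with $D$. The real flavour algebra is $M_{2k}(\C)$, and its orthogonal elements form the low-energy group $U(4N_f)$ identified in \cite{KT}. We write $Sp(k)\subset U(2k)$ for the compact group of unitary quaternionic $k\times k$ matrices.

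\begin{corollary}\label{cor:sp}
For $N_f$ staggered fermions in $3+1$ dimensions, $Sp(2N_f)\subset U(4N_f)$ is realised. It contains the on-site symmetry $U(N_f)$ and the vector flavour group $SU(2)$, which commute with each other. No closed connected subgroup of $U(4N_f)$ strictly containing $Sp(2N_f)$ is realised.
\end{corollary}

\begin{proof}
The real span of $1,\xi_1\xi_2,\xi_2\xi_3,\xi_3\xi_1$ is the quaternion algebra $\mathbb H$. The real part of $\FF^0$ is therefore $M_k(\mathbb H)$, whose orthogonal elements form $Sp(k)$. Theorem \ref{th:main} represents them by real orthogonal local operators. The subgroup $O(k)\supset U(N_f)$ commutes with $Y$ and $Z$, so it remains on-site. The unit quaternions give the vector $SU(2)$.

As an $Sp(k)$-module, $\mathfrak u(2k)$ is the sum of $\mathfrak{sp}(k)$, the scalars, and one further non-trivial irreducible module. A larger connected group therefore contains either the scalar $U(1)$ or $SU(2k)$, where $2k\ge4$. After complexification, $F_+$ and $F_-$ are the defining representation of $U(2k)$ and its conjugate. They are inequivalent on each of these two subgroups, so Theorem \ref{th:class}(b) excludes a realisation.
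\end{proof}

For one staggered field this gives a group of dimension ten, in place of the $U(2)$ of \cite{KT}. For $n=2$, the generator $\rho(\xi_1\xi_2)$ is a compact charge of the kind constructed in \cite{Su}.

\section{Remarks on Gauging the Reduced Fermions}

Let $n$ be even and $k=1$. On a finite periodic lattice let $U_\mu$ be the covariant shifts of a $U(N_c)$ gauge field. We assume the admissibility condition $\|[U_\mu,U_\nu]\|\le\eta$, which says that all plaquettes are within $\eta$ of the identity \cite{HJL}. For a smooth symbol $X=\sum_{l\in\Z^n}X_lz^l$ define
\[
X[U]=\tfrac12\sum_lX_l\otimes\bigl(U^l+(U^{-l})^\dagger\bigr),\qquad U^l=U_1^{l_1}\cdots U_n^{l_n}.
\]
This map is gauge covariant and preserves adjoints, and $D[U]$ is the minimally coupled DK operator. Reordering a product of $M$ shifts changes it by at most $M^2\eta$ in norm. Since the coefficients $X_l$ decay rapidly,
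\begin{equation}
X[U]\,X'[U]=(XX')[U]+O(\eta).
\label{eq:almost}
\end{equation}
All constants in this section are independent of $U$, $N_c$ and the volume.

Let $H_w=\gamma_5(i\sum_\mu\gamma_\mu\sin p_\mu+\sum_\mu b_\mu-1)$ be the Hermitian Wilson operator. With a choice of sign convention, the overlap index is $q(U)=\frac12\Tr\sgn H_w[U]$ \cite{Neuberger}.

\begin{proposition}
There is $\eta_0>0$, depending only on $n$, with the following property. For $\eta\le\eta_0$ there are a representation $\rho_U$ of $\FF^0$ and an anti-Hermitian operator $D_U$, both gauge covariant and uniformly local, such that
\[
[\rho_U(a),\varepsilon]=0,\quad[\rho_U(a),D_U]=0,\quad\{\varepsilon,D_U\}=0,\quad\|D_U-D[U]\|=O(\eta).
\]
For $U=1$ they reduce to $\rho$ and $D$. On the range of $\rho_U(P_b)$, the index of $D_U$ from even to odd forms is $\omega\,\nu(\hat P_b)\,q(U)$, where $\nu(\hat P_b)=\pm1$ and $\omega$ is a fixed sign.
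\end{proposition}

\begin{proof}
By \eqref{eq:almost}, Lemma \ref{lem:stable} applies to $L(a)=\rho(a)[U]$. Call the result $\rho_U$, and define
\[
D_U=\int\rho_U(u)\,D[U]\,\rho_U(u)^\dagger\,du ,
\]
the integral being over the unitary group of $\FF^0$. Equation \eqref{eq:almost} gives $[\rho_U(u),D[U]]=O(\eta)$, and the algebraic assertions follow. The functional calculus in Lemma \ref{lem:stable} uses only resolvents of uniformly local operators at a fixed distance from their spectra. These are uniformly local by the Combes-Thomas estimate \cite{CT}.

For a fixed smooth orthogonal projector $P(p)$ and small $\eta$, the spectrum of $P[U]$ is close to $\{0,1\}$. Let $\rk_UP$ count its eigenvalues near $1$. This number is additive under direct sums. It agrees on isomorphic bundles for small $\eta$, as one sees by applying \eqref{eq:almost} to a smooth partial isometry between them. The index to be computed is a difference of dimensions:
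\[
\Tr\varepsilon\rho_U(P_b)=\rk_U(\hat P_b\Pi_+)-\rk_U(\hat P_b\Pi_-).
\]

Let $P_w=(1+\sgn H_w)/2$. The normalised vector $(\sin p_\mu,\sum_\mu b_\mu-1)$ defines a map $T^n\to S^n$. The only preimage of the south pole is the regular point $p=0$, so the degree is $\pm1$. Hence $[P_w]-N/2=\omega\beta$ for a sign $\omega$. Lemma \ref{lem:chern} now gives
\[
[\hat P_b\Pi_+]-[\hat P_b\Pi_-]=\omega\,\nu(\hat P_b)\bigl([P_w]-N/2\bigr).
\]
This is a stable isomorphism between fixed bundles, so the same relation holds for $\rk_U$ when $\eta$ is small.

Finally, $H_w=J\,\sgn(H_w)\,J$ with the positive scalar symbol $J=|H_w|^{1/2}$. By \eqref{eq:almost} and Sylvester's law of inertia, $\rk_UP_w$ is the number of positive eigenvalues of $H_w[U]$. Subtracting half the total dimension gives $q(U)$.
\end{proof}

Each reduced fermion thus has exact chirality and the usual anomaly. The anomaly enters through the dependence of the projectors on the gauge field. In a general background $D_U$ differs from the usual gauged DK operator, so we make no claim about rooting in the interacting staggered theory. We have also not imposed covariance under lattice reflections.

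\section{A Remark on Finite Range}

One might hope to find a version of \eqref{eq:rho} without square roots, built from finitely many wedges and contractions. The bundles of Lemma \ref{lem:chern} rule this out. The argument is the one used to exclude Chern bands with compactly supported projectors \cite{DR,Read}.

\begin{theorem}\label{th:finite}
Let $n$ be even and $k$ arbitrary. Let $P$ be a translation-invariant idempotent of finite range, not necessarily Hermitian, which commutes with $D$ and $\varepsilon$. Then $\nu(P)=0$. In particular $P$ retains an even number of Dirac flavours.
\end{theorem}

\begin{proof}
The symbols $P\Pi_\pm$ are idempotent matrices over $\C[z_1^{\pm1},\dots,z_n^{\pm1}]$. Finitely generated projective modules over this ring are free \cite{Swan}, so both define trivial bundles on $T^n$. Lemma \ref{lem:chern} gives $\nu(P)\int\operatorname{ch}\beta=0$. Hence $P(0)$ has equal ranks on $F_+$ and $F_-$.
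\end{proof}

The Whitney product and contraction with constant even forms, as used in \cite{dBS}, are translation invariant, have finite range, and preserve the parity of the degree. They cannot therefore give an exact projector which commutes with $D$ and selects one flavour. Adding the dual complex, or further shifted complexes, only increases $k$ and does not alter this conclusion.

\section{Conclusion}

The reduction of the lattice DK field to one Dirac fermion can be carried out exactly and locally, on a single complex and without modifying $d-\delta$. We have shown that:
\begin{itemize}
\item the even flavour algebra, and with it the reduction group, is represented by the explicit operators \eqref{eq:rho};
\item each reduced fermion is free of doublers and has exact chirality, and it has a gauged version with the overlap index;
\item for one field in even dimension, the flavour groups with an exact local realisation are precisely the reducible ones;
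\item staggered fermions in $3+1$ dimensions have an exact local $Sp(2N_f)$, which no connected group extends;
\item a translation-invariant chiral reduction to one flavour must have infinite range.
\end{itemize}
The reduction rests on the divisibility of the flavour-breaking term in \eqref{eq:Ht} by the Laplacian. Its limits are set by the Chern character of the reduced fields.

\end{document}
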